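\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newtheorem{theo}{\bf THEOREM}[section]
\newtheorem{lem}[theo]{\bf LEMMA}
\newtheorem{pro}[theo]{\bf PROPOSITION}
\newtheorem{defi}[theo]{\bf DEFINITION}
\newtheorem{rem}[theo]{\bf REMARK}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\sc A maximum principle construction of a blow-up solution for a nonlinear heat equation with a gradient and a non-local term}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the semilinear heat equation perturbed by the product of $|\nabla u|$ and a non-local term. Abdelhedi and Zaag showed that it has a blow-up solution which follows the profile of the unperturbed equation in a weighted $W^{1,\infty}$ norm. We give a short proof of their theorem. For radial $u$, a multiple of $u_r/(ru^p)$ solves a parabolic equation of logistic type, and we trap it between two explicit barriers. One integration then gives the profile of $u$. The initial data are explicit, and neither spectral analysis nor a topological argument is used.
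\end{abstract}

\section{Introduction}
This paper deals with the problem
\begin{equation}\label{eq_u}
\left\{
\begin{array}{rcl}
u_t&=&\Delta u+|u|^{p-1}u+\mu|\nabla u|\displaystyle\int_{B(0,|x|)}|u|^{q-1},\\[2mm]
u(0)&=&u_0\in W^{1,\infty}(\R^N),
\end{array}
\right.
\end{equation}
for a real function $u(x,t)$, $x\in\R^N$, $N\ge1$, under the assumptions
\begin{equation}\label{hyp}
p>1,\qquad \frac N2(p-1)+1<q<\frac N2(p-1)+\frac{p+1}2,\qquad \mu\in\R.
\end{equation}
A solution blows up at time $T<\infty$ if $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$.

For $\mu=0$, the behavior near a blow-up point was analyzed by Giga and Kohn \cite{GK}, Filippas and Kohn \cite{FK} and Herrero and Vel\'azquez \cite{HV}, among others; see the book \cite{QS}. Bricmont and Kupiainen \cite{BK} and Merle and Zaag \cite{MZ} constructed solutions which are close to
\begin{equation}\label{phi}
\varphi(x,t)=(T-t)^{-\frac1{p-1}}f(z),\qquad z=\frac{x}{\sqrt{(T-t)|\log(T-t)|}},
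\end{equation}
where
\[
f(z)=\big(p-1+b|z|^2\big)^{-\frac1{p-1}},\qquad b=\frac{(p-1)^2}{4p}.
\]
Their method has two parts:
\begin{itemize}
\item The equation is linearized near $f$ in similarity variables, and kernel estimates reduce the problem to finitely many unstable modes.
\item A degree argument selects initial data for which these modes stay small.
\end{itemize}
It was adapted to gradient terms by Ebde and Zaag \cite{EZ} and Tayachi and Zaag \cite{TZ}, and to a non-local model by Duong and Zaag \cite{DZ}. For $\mu=0$ and $p=2$, Hou, Nguyen and Wang \cite{HNW} replaced both parts by modulation and singularly weighted energy estimates in $H^{2N+10}$.

Equation \eqref{eq_u} was treated by Abdelhedi and Zaag \cite{AZ}, who carried out the spectral method in the space $W^{1,\infty}_\beta$ of functions $g$ such that $(1+|x|^\beta)(|g|+|\nabla g|)$ is bounded. Our aim is to give an elementary proof of their main result, which reads as follows.

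\begin{theo}[\cite{AZ}, Theorem 1.1]\label{th1}
Assume \eqref{hyp} and $p>3$. Let $0<\beta<\frac2{p-1}$, with $\beta>\frac N{q-1}$ if $\mu\ne0$. Then, for some $T>0$, equation \eqref{eq_u} has a solution which blows up at the origin at time $T$ and satisfies, on $\R^N\times[0,T)$,
\begin{align*}
\Big|u(x,t)-(T-t)^{-\frac1{p-1}}f(z)\Big|
&\le\frac{C}{1+\big(\frac{|x|^2}{T-t}\big)^{\frac\beta2}}\,
\frac{(T-t)^{-\frac1{p-1}}}{|\log(T-t)|^{\frac{1-\beta}2}},\\
\Big|\nabla u(x,t)-\frac{(T-t)^{-\frac12-\frac1{p-1}}}{\sqrt{|\log(T-t)|}}\nabla f(z)\Big|
&\le\frac{C}{1+\big(\frac{|x|^2}{T-t}\big)^{\frac\beta2}}\,
\frac{(T-t)^{-\frac12-\frac1{p-1}}}{|\log(T-t)|^{\frac{1-\beta}2}}.
\end{align*}
\end{theo}

We deduce it from the following bound on the relative error.

\begin{theo}\label{th2}
Assume \eqref{hyp} and let $0<\alpha\le\frac1{2(N+2)}$. For every sufficiently large $s_0$, there is $T\in(0,1)$ such that equation \eqref{eq_u} with
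\begin{equation}\label{u0}
u_0(x)=e^{\frac{s_0}{p-1}}f\Big(\frac{e^{s_0/2}x}{\sqrt{s_0}}\Big)
\end{equation}
has a positive, radially decreasing, classical solution $u\in C\big([0,T);W^{1,\infty}_{2/(p-1)}\big)$, with $u(0,t)\to\infty$ as $t\to T$. Moreover, on $\R^N\times[0,T)$,
\begin{equation}\label{rel}
|u-\varphi|\le C\eps\,\varphi,\qquad |\nabla u-\nabla\varphi|\le C\eps\,|\nabla\varphi|,
\qquad\text{where }\ \eps=\frac{(1+|z|^2)^\alpha}{\sqrt{|\log(T-t)|}}.
\end{equation}
\end{theo}

\begin{rem}
The restrictions $p>3$ and $\beta>\frac N{q-1}$ play no role in our proof, and the gradient bound of Theorem \ref{th1} comes with a spare factor $|\log(T-t)|^{-1/2}$. Sharper gradient estimates were also obtained in \cite{AZ3}, by refining the method of \cite{AZ}. For single point blow-up and the final profile, see \cite{AZ2}.
\end{rem}

\begin{rem}
We rely on radial symmetry and on the maximum principle. Unlike the spectral method, our argument gives no information on non-radial data. Theorem \ref{th1}, being an existence statement, requires none.
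\end{rem}

The proof rests on three choices.
\begin{itemize}
\item We take $u_r/(ru^p)$ as the unknown, where $r=|x|$. For the profile $\varphi$, this quotient does not depend on $x$. Bounding it on both sides controls $u$ and $\nabla u$ at once, so no separate gradient estimate is needed.
\item We measure time by the size of $u(0,t)$, and read off $T$ at the end. Together with the symmetry, this leaves no parameter to be tuned.
\item For radially decreasing solutions, the perturbation in \eqref{eq_u} is a drift. The barriers only feel it through an exponentially small coefficient.
\end{itemize}

Several of these ideas have a history. Bounding $-u_r$ from below by the maximum principle is due to Friedman and McLeod \cite{FM}. Galaktionov and Posashkov \cite{GP} brought the logarithm into this argument. The closest work is that of Souplet \cite{S} (see also Chabi and Souplet \cite{CS}), who obtained the sharp upper bound on $u$ for $\mu=0$ from the sign of $u_r+\frac{ru^p}{2p(A+\log u)}$. Our lower barrier is a variant of that inequality. The unknown $u^{1-p}$ is classical, and normalizing by values at the origin is used in \cite{S,HNW}. In \cite{S,CS}, the matching lower bound on $u$ comes from a center manifold type analysis. Here it comes from an upper barrier for the same quotient, a step which we have not seen elsewhere. The only outside tools we use are the standard smoothing and interior regularity estimates for the linear heat equation.

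Section 2 sets up the new unknowns. Section 3 traps the solution between the barriers, and Section 4 derives the two theorems. Local existence is proved in the appendix.

\section{Formulation of the problem}
Put
\[
a=\frac{2p}{p-1}>2,\qquad k=\frac{q-1}{p-1},\qquad \gamma=\frac{N+1}2-k.
\]
The condition on $q$ in \eqref{hyp} says exactly that $k>\frac N2$ and $\gamma>0$.

For a positive, radially decreasing function $u$, we introduce
\[
U=\frac{u^{1-p}}{p-1},\qquad \lambda(t)=U(0,t),\qquad P=\frac{aU_r}{r}=-\frac{a\,u_r}{ru^p}.
\]
The pair $(\lambda,P)$ determines $U$ and the non-local term:
\begin{equation}\label{UI}
U=\lambda+\frac1a\int_0^r\rho P(\rho,t)\,d\rho,\qquad
I:=\int_{B(0,r)}u^{q-1}=c_0\int_0^r\rho^{N-1}U(\rho,t)^{-k}d\rho,
\end{equation}
with $c_0=|\mathbb S^{N-1}|(p-1)^{-k}$. Since $|\nabla u|=-u_r$, equation \eqref{eq_u} is equivalent to
\[
U_t=U_{rr}+\frac{N-1}rU_r-\frac a2\,\frac{U_r^2}{U}-1-\mu IU_r,
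\]
that is, to
\begin{equation}\label{eq_U}
aU_t=NP+rP_r-\frac{r^2P^2}{2U}-a-\mu rIP.
\end{equation}
Evaluating \eqref{eq_U} at $r=0$, and applying $\frac1r\partial_r$ to it, we get the system
\begin{equation}\label{sys}
\lambda'=-1+\frac NaP(0,t),\qquad P_t=\Delta P-GP_r+HP,
\end{equation}
where
\begin{equation}\label{GH}
G=\frac{rP}U+\mu I,\qquad H=-\frac PU+\frac{r^2P^2}{2aU^2}-\mu\Big(I_r+\frac Ir\Big).
\end{equation}
Here and in the sequel, $\Delta=\partial_r^2+\frac{N+1}r\partial_r$ is the Laplacian of $\R^{N+2}$, and we regard $P$ as a radial function on that space.

Conversely, let $(\lambda,P)$ be a positive classical solution of \eqref{sys}, with $U$ and $I$ defined by \eqref{UI}. As a function on $\R^N$, $U$ has gradient $xP/a$, so it is of class $C^{2,1}$ and increases with $r$. The two sides of \eqref{eq_U} agree at $r=0$ and have the same derivative in $r$, hence they are equal. Thus $u=((p-1)U)^{-\frac1{p-1}}$ solves \eqref{eq_u}, and it suffices to study \eqref{sys}.

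We expect that $\lambda\sim T-t$ and $P\sim1/|\log(T-t)|$. Accordingly, we set
\begin{equation}\label{var}
s=-\log\lambda,\qquad \xi=\frac{r^2}{2a\lambda s},\qquad Q=sP,\qquad W=\frac U\lambda,
\end{equation}
all regarded as functions of $(r,t)$. From \eqref{UI} and \eqref{sys},
\begin{equation}\label{Wtheta}
W=1+\int_0^\xi Q\,d\xi',\qquad \theta:=-\lambda'=\lambda s'=1-\frac{NQ(0,t)}{as},
\end{equation}
where the integral is taken at fixed $t$. Define the linear operator
\[
\cL g=s\lambda\,\big(g_t-\Delta g+Gg_r\big).
\]
Then $\cL Q=(\theta+s\lambda H)Q$, which gives the equation we shall work with:
\begin{equation}\label{eq_Q}
\cL Q=Q\Big(1-\frac QW+\frac{\xi Q^2}{W^2}+R\Big),\qquad
R=\theta-1-\mu s\lambda\Big(I_r+\frac Ir\Big).
\end{equation}
The term $R$ will be $O(1/s)$. At $\xi=0$, the rest of the right-hand side is the logistic term $Q(1-Q)$, which drives $Q$ to $1$. For $\xi>0$ there is an additional source. It will be absorbed by a barrier which grows with $\xi$, because $\xi$ increases quickly in time at fixed $r$.

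\section{Existence}
We fix $0<\alpha\le\frac1{2(N+2)}$. The letter $C$ denotes constants which depend on $N,p,q,\mu,\alpha$, but not on $s_0$. We first construct the solution from two technical statements. The barrier estimates are proved in Section \ref{tech} and the Cauchy theory in the appendix.

\subsection{Proof of the existence}
\subsubsection{Initial data and shrinking set}
The function \eqref{u0} corresponds to
\begin{equation}\label{ci}
\lambda(0)=e^{-s_0},\qquad P(\cdot,0)\equiv\frac1{s_0},\qquad\text{so that}\quad Q(\cdot,0)\equiv1.
\end{equation}
Let $X$ be the space of radial functions on $\R^{N+2}$ which are bounded and uniformly continuous together with their gradient, with the $W^{1,\infty}$ norm.

\begin{pro}[Cauchy problem]\label{cauchy}
For $s_0>0$, problem \eqref{sys}, \eqref{ci} has a positive solution $(\lambda,P)\in C([0,T);\R\times X)$, with $0<T\le\infty$, such that:
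\begin{itemize}
\item[i)] $\lambda\in C^1([0,T))$, $P\in C^{2,1}(\R^{N+2}\times(0,T))$, $G$ is bounded on $\R^{N+2}\times[0,t_1]$ for each $t_1<T$, and $u\in C\big([0,T);W^{1,\infty}_{2/(p-1)}\big)$.
\item[ii)] If $T<\infty$, there is no constant $M$ such that $\lambda\ge\frac1M$ and $\frac1M\le P\le M(1+r)$ for all $r\ge0$ and $t\in[0,T)$.
\end{itemize}
\end{pro}

\begin{defi}[Shrinking set]
For $s>1$, we write $\cV(s)$ for the set of radial functions $g$ such that
\[
1-\frac1{\sqrt s}\le g\le1+\psi,\qquad\text{where}\quad
\psi=\frac{(1+\xi)^\alpha}{\sqrt s},\quad \xi=\frac{r^2e^s}{2as}.
\]
\end{defi}

The main point is that rough bounds on $Q$ force it to lie in this set.

\begin{pro}[Barriers]\label{barriers}
There is $s_*\ge2N+3$ with the following property. Let $s_0\ge s_*$ and $0<t_1<T$, and assume that
\begin{equation}\label{H}
\inf_rQ(r,t)\ge\frac12\quad\text{and}\quad Q(0,t)\le2\qquad\text{for all }t\in[0,t_1].
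\end{equation}
Then, for all $t\in[0,t_1]$,
\begin{equation}\label{concl}
s\ge s_0,\qquad 1-\frac Ns\le\theta\le1,\qquad Q(\cdot,t)\in\cV(s).
\end{equation}
\end{pro}

\subsubsection{The solution stays in $\cV(s)$ and blows up}
\begin{pro}\label{exis}
If $s_0\ge s_*$, then $T\le2e^{-s_0}$, and for all $t\in[0,T)$ we have \eqref{concl} and
\begin{equation}\label{lambda}
\Big(1-\frac Ns\Big)(T-t)\le\lambda(t)\le T-t.
\end{equation}
\end{pro}

\begin{proof}
The map $t\mapsto Q(\cdot,t)$ is continuous with values in $L^\infty$, and $Q(\cdot,0)\equiv1$. So \eqref{H} holds for small $t_1$. Whenever it holds, \eqref{concl} and $s_0>4$ show that both of its inequalities are strict. By continuity, \eqref{H} and \eqref{concl} hold on all of $[0,T)$.

In particular $\lambda'=-\theta\le-\frac12$. Since $\lambda>0$, we get $T\le2e^{-s_0}$, and $\lambda$ decreases to a limit as $t\to T$. If this limit were positive, $s$ would be bounded. Then $Q\in\cV(s)$ and $2\alpha\le1$ would give $\frac1M\le P\le M(1+r)$ for some large $M$, contradicting Proposition \ref{cauchy} ii). Hence $\lambda(t)=\int_t^T\theta$. As $s$ increases, \eqref{lambda} follows from the bounds on $\theta$.
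\end{proof}

\subsection{Proof of the technical results}\label{tech}
We now prove Proposition \ref{barriers}. Throughout, we assume \eqref{H}, we work on $[0,t_1]$, and $s_0\ge2N+3$ is taken large independently of $t_1$.

\subsubsection{Estimates on the terms of equation \eqref{eq_Q}}
\begin{lem}\label{prelim}
We have
\[
s\ge s_0,\qquad 1-\frac Ns\le\theta\le1,\qquad W\ge1+\frac\xi2,\qquad
s\lambda\Big(I_r+\frac Ir\Big)+|R|\le\frac Cs.
\]
\end{lem}

\begin{proof}
Since $P$ and $Q$ are positive, so is $s$. The bounds on $\theta$ and $W$ then follow from \eqref{Wtheta}, \eqref{H} and $a>2$. Thus $s'>0$ whenever $s>N$, so $s$ increases from $s_0$. Using $r^2=2a\lambda s\xi$ and $k>\frac{N-1}2$, we obtain
\[
0\le I_r=c_0r^{N-1}(\lambda W)^{-k}
\le C(\lambda s)^{\frac{N-1}2}\lambda^{-k}\,\frac{\xi^{\frac{N-1}2}}{(1+\xi)^k}
\le C\lambda^{\gamma-1}s^{\frac{N-1}2}.
\]
The same bound holds for $I/r$, which is the mean of $I_r$ over $[0,r]$. Since $\gamma>0$,
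\[
s\lambda\Big(I_r+\frac Ir\Big)\le Ce^{-\gamma s}s^{\frac{N+1}2}\le\frac Cs,
\]
and the bound on $R$ follows.
\end{proof}

\subsubsection{The lower barrier}
\begin{lem}\label{lower}
If $s_0$ is large, then $Q\ge\underline Q:=1-s^{-1/2}$.
\end{lem}

\begin{proof}
Fix $C_1$ such that $|R|\le C_1/s$. Since $W\ge1$, equation \eqref{eq_Q} gives
\[
\cL Q\ge Q\Big(1-Q-\frac{C_1}s\Big).
\]
On the other hand, for $s_0$ large,
\[
\cL\underline Q=\frac{\theta}{2\sqrt s}
\le\frac1{\sqrt s}\Big(1-\frac1{\sqrt s}\Big)\Big(1-\frac{C_1}{\sqrt s}\Big)
=\underline Q\Big(1-\underline Q-\frac{C_1}s\Big).
\]
So $g=Q-\underline Q$ satisfies $\cL g\ge(1-C_1/s-Q-\underline Q)\,g$ and is positive at $t=0$. On $\R^{N+2}\times[0,t_1]$, the functions $g$, $Q$, $G$ and $1/(s\lambda)$ are bounded. The maximum principle therefore gives $g\ge0$. (Indeed, for $K$ large and any $\delta>0$, the function $g+\delta e^{Kt}(1+r^2)$ satisfies the strict inequality and tends to $+\infty$ with $r$, so it cannot have a first zero.)
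\end{proof}

\subsubsection{The upper barrier}
\begin{lem}\label{upper}
If $s_0$ is large, then $Q<1+\psi$.
\end{lem}

\begin{proof}
We write $\omega=\frac{\xi}{1+\xi}$.

\medskip\noindent\textbf{Step 1: A lower bound on $\cL\psi$.}
We have $\lambda\xi_t=\theta(1-\frac1s)\xi$, $\Delta\xi=\frac{N+2}{a\lambda s}$ and $r\psi_r=2\alpha\omega\psi\in[0,\psi]$. By Lemma \ref{prelim}, $\theta(s-1)\ge s-N-1\ge\frac s2$. Using also the concavity of $(1+\xi)^\alpha$ in $\xi$ and $G\ge-|\mu|I$, we find
\begin{align*}
s\lambda\,\psi_t&=\theta\Big(-\frac12+\alpha(s-1)\omega\Big)\psi\ge\Big(-\frac12+\frac{\alpha s}2\,\omega\Big)\psi,\\
s\lambda\,\Delta\psi&\le\frac{\alpha(N+2)}a\,\psi\le\frac14\,\psi,\\
s\lambda\,G\psi_r&\ge-|\mu|\,s\lambda\,\frac Ir\,\psi\ge-\frac Cs\,\psi.
\end{align*}
Therefore,
\begin{equation}\label{Lpsi}
\cL\psi\ge\Big(-\frac34+\frac{\alpha s}2\,\omega-\frac Cs\Big)\psi.
\end{equation}

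\medskip\noindent\textbf{Step 2: An upper bound on $\cL Q$ at a first contact.}
Suppose that the lemma fails. On $[0,t_1]$, $Q$ is bounded and $\psi\to\infty$ uniformly as $r\to\infty$. So the set $\{Q\ge1+\psi\}$ is compact, and it does not meet $\{t=0\}$. Choose a point of this set with the smallest $t$. Then $Q\le1+\psi$ up to that time, and at the chosen point
\begin{equation}\label{contact}
Q=1+\psi,\qquad \cL Q\ge\cL\psi.
\end{equation}
We estimate the terms of \eqref{eq_Q} at this point.

If $\xi\le1$, then $Q\le1+2s^{-1/2}\le2$ on $[0,r]$, so $W-1\le2\xi\le4\omega$ by \eqref{Wtheta}. If $\xi\ge1$, then $1\le2\omega$. In both cases, $0\le1-\frac1W\le4\omega$. Since $Q=1+\psi\ge1$, it follows that
\[
Q\Big(1-\frac QW\Big)\le Q\Big(1-\frac1W\Big)-\frac\psi W
=(Q+\psi)\Big(1-\frac1W\Big)-\psi\le8\omega Q-\psi.
\]
Next, $Q\le2(1+\xi)^{1/2}$ and $W\ge\frac12(1+\xi)$ give $\xi Q^2/W^2\le16\,\omega$. Finally, $\psi\ge s^{-1/2}$ gives $Q\le2\sqrt s\,\psi$. Hence
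\begin{equation}\label{LQ}
\cL Q\le-\psi+\Big(24\,\omega+\frac Cs\Big)Q\le\Big(-1+48\sqrt s\,\omega+\frac C{\sqrt s}\Big)\psi.
\end{equation}

\medskip\noindent\textbf{Step 3: Conclusion.}
Combining \eqref{Lpsi}, \eqref{contact} and \eqref{LQ}, we get
\[
\frac14+\Big(\frac{\alpha s}2-48\sqrt s\Big)\omega\le\frac C{\sqrt s}.
\]
Since $\omega\ge0$ and $s\ge s_0$, this is impossible for $s_0$ large.
\end{proof}

Lemmas \ref{prelim}, \ref{lower} and \ref{upper} together prove Proposition \ref{barriers}.

\section{Proof of Theorems \ref{th1} and \ref{th2}}
\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Let $s_0\ge s_*$. By Section 2 and Propositions \ref{cauchy} and \ref{exis}, the function $u=((p-1)U)^{-\frac1{p-1}}$ is a solution of \eqref{eq_u}, \eqref{u0} in the stated class, and $T<1$. Since $\lambda(t)\to0$, we have $u(0,t)\to\infty$ as $t\to T$. It remains to prove \eqref{rel}.

Put $\sigma=|\log(T-t)|$. Since $\frac b{p-1}=\frac1{2a}$, the profile \eqref{phi} can be written as
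\[
\varphi=\big((p-1)F\big)^{-\frac1{p-1}},\qquad F=T-t+\frac{r^2}{2a\sigma}.
\]
By \eqref{lambda}, we have $\frac12(T-t)\le\lambda\le T-t$, so $0\le s-\sigma\le\log2$ and $1\le\frac s2\le\sigma\le s$. Consequently $\xi\le|z|^2$, and $Q\in\cV(s)$ gives $|Q-1|\le\psi\le\eps$ and $Q\ge\frac12$. As $U_r/F_r=\sigma Q/s$ for $r>0$, and $1/s\le\eps$, we obtain
\begin{equation}\label{ratio1}
\frac{U_r}{F_r}\ge\frac14,\qquad\Big|\frac{U_r}{F_r}-1\Big|\le2\eps.
\end{equation}
At $r=0$, \eqref{lambda} gives $U/F\ge\frac12$ and $|U/F-1|\le N\eps$. Since $\eps$ increases with $r$, integrating \eqref{ratio1} from $0$ to $r$ yields
\begin{equation}\label{ratio2}
\frac UF\ge\frac14,\qquad\Big|\frac UF-1\Big|\le C\eps.
\end{equation}
Now
\[
\frac u\varphi=\Big(\frac UF\Big)^{-\frac1{p-1}},\qquad
\frac{u_r}{\varphi_r}=\Big(\frac UF\Big)^{-\frac p{p-1}}\,\frac{U_r}{F_r},
\]
and negative powers are bounded and Lipschitz on $[\frac14,\infty)$. So \eqref{rel} follows from \eqref{ratio1} and \eqref{ratio2}; at $r=0$, both gradients vanish.
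\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
We apply Theorem \ref{th2} with
\[
\alpha=\min\Big(\frac1{2(N+2)},\ \frac1{p-1}-\frac\beta2\Big)>0.
\]
Let $y=x/\sqrt{T-t}$, so that $1+|z|^2\ge(1+|y|^2)/\sigma$. Since $f+|\nabla f|\le C(1+|z|^2)^{-\frac1{p-1}}$, we have
\[
\eps\,\big(f(z)+|\nabla f(z)|\big)\le\frac{C}{\sqrt\sigma\,(1+|z|^2)^{\beta/2}}
\le\frac{C}{\sigma^{\frac{1-\beta}2}\,(1+|y|^\beta)}.
\]
Both estimates now follow from \eqref{rel}, because
\[
\varphi=(T-t)^{-\frac1{p-1}}f(z),\qquad
\nabla\varphi=\sigma^{-\frac12}(T-t)^{-\frac12-\frac1{p-1}}\nabla f(z).\qedhere
\]
\end{proof}

\appendix
\section{The Cauchy problem for system \eqref{sys}}
We prove Proposition \ref{cauchy} by the usual contraction argument. Constants in this appendix may depend on $M$, $s_0$ and, in the last step, $T$.

\medskip\noindent\textbf{Step 1: Local existence.}
For $M\ge1$, consider the closed set
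\[
\Omega_M=\Big\{(\lambda,P)\in\R\times X:\ \tfrac1M\le\lambda\le M,\ \ P\ge\tfrac1M,\ \ \|P\|_X\le M\Big\}.
\]
The map $(\lambda,P)\mapsto U/(1+r^2)$ is linear and bounded from $\R\times X$ to $L^\infty$. On $\Omega_M$, its values lie between two positive constants. So every real power of $U/(1+r^2)$ is a bounded Lipschitz map from $\Omega_M$ to $L^\infty$. Since $k>\frac N2$, the function $r^{N-1}(1+r^2)^{-k}$ is bounded and integrable on $(0,\infty)$. By \eqref{UI} and \eqref{GH}, it follows that $I_r$, $I/r$, $I$, $G$, $H$ and $HP-GP_r$ are also bounded Lipschitz maps from $\Omega_M$ to $L^\infty$. The same is true of $(1+r^2)^{\frac1{p-1}}u$ and of $(1+r^2)^{\frac1{p-1}}u_r$, as $u_r=-ru^pP/a$.

The heat semigroup of $\R^{N+2}$ is a strongly continuous contraction semigroup on $X$. It preserves lower bounds, and $\|e^{t\Delta}g\|_X\le C(1+t^{-1/2})\|g\|_{L^\infty}$ for radial $g$. Therefore, for data in $\Omega_M$, the right-hand sides of
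\begin{equation}\label{duhamel}
\begin{aligned}
\lambda(t)&=\lambda(0)+\int_0^t\Big(\frac NaP(0,t')-1\Big)dt',\\
P(\cdot,t)&=e^{t\Delta}P(\cdot,0)+\int_0^te^{(t-t')\Delta}\big(HP-GP_r\big)(\cdot,t')\,dt'
\end{aligned}
\end{equation}
define a contraction of $C([0,\tau];\Omega_{2M})$, for some $\tau>0$ which depends on the data only through $M$. Iterating from \eqref{ci}, we obtain a solution on a maximal interval $[0,T)$. It stays in some $\Omega_M$ on each compact subinterval. If $T<\infty$, it does not stay in any $\Omega_M$ on the whole of $[0,T)$.

\medskip\noindent\textbf{Step 2: Regularity.}
Clearly $\lambda\in C^1$. The source term in \eqref{duhamel} is bounded on compact time intervals, so $P$ and $\nabla P$ are locally H\"older continuous in $(x,t)$ for $t>0$. Then so are $U$, $I_r$ and
\[
\frac Ir=c_0r^{N-1}\int_0^1\rho^{N-1}U(\rho r,t)^{-k}d\rho,
\]
and hence also $HP$ and $GP_r=(P/U+\mu I/r)\,x\cdot\nabla P$. Interior Schauder regularity for the heat equation gives $P\in C^{2,1}$. The other assertions of i) follow from Step 1.

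\medskip\noindent\textbf{Step 3: Continuation.}
Suppose that $T<\infty$ and that the bounds in ii) hold. Then $\lambda$ is bounded above and $U\ge(1+r^2)/C$. By \eqref{UI} and \eqref{GH}, $G$ and $H$ are bounded on $\R^{N+2}\times[0,T)$. So \eqref{duhamel} gives
\[
\|P(\cdot,t)\|_X\le C+C\int_0^t(t-t')^{-\frac12}\|P(\cdot,t')\|_X\,dt'.
\]
Multiply by $e^{-Kt}$, with $K$ so large that $C\int_0^\infty t^{-1/2}e^{-Kt}dt\le\frac12$, and take the supremum over $[0,t_1]$ for $t_1<T$. This yields $\|P(\cdot,t)\|_X\le2Ce^{KT}$ on $[0,T)$. Thus the solution stays in some $\Omega_{M'}$, which contradicts Step 1. \qed

\end{document}
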